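\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\e}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\fin}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Exact growth rates for linear equations driven by the fractional Brownian motion of Hurst index at most $1/4$}\\[2mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

{\small\noindent
{\bf Abstract:} We determine how fast the piecewise linear approximations of a linear equation driven by a fractional Brownian motion of index $H\le 1/4$ diverge. For arbitrary matrices, their Lyapunov exponents, divided by the variance $a_n$ of the L\'evy area, converge to those of the Stratonovich equation driven by the commutators. For a 2D fractional Brownian motion this limit is zero. There, for generic matrices, we obtain the true rate with its constant: it is of order $a_n/\log a_n$ or $a_n^{1-2H}$. The same rates govern the solution at any fixed time. For $1/4<H<1/2$, the exponents converge without normalization.}

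\section{Introduction and main result}

Coutin and Qian \cite{CQ} proved that the piecewise linear interpolations of a multidimensional fractional Brownian motion $B$ converge as rough paths when $H>1/4$. Equations driven by $B$ are then solved by passing to the limit. When $H\le1/4$, the L\'evy area of the interpolations diverges. Rough paths above $B$ still exist \cite{U2,NT,Xu}, but they cannot be local \cite{CF,Han}.

What takes the place of the area is a new source of randomness. Nourdin \cite{N} found an independent Brownian motion in the change of variable formula for the 2D fractional Brownian motion of index $1/4$. Unterberger \cite{U1} obtained one as the limit of the rescaled area for $H<1/4$. Hairer \cite{Ha} then showed that, if the noise is mollified and multiplied by a suitable vanishing factor, the solutions converge to a diffusion along the Lie brackets.

By self-similarity, Hairer's theorem describes the original equation on a time interval which shrinks to zero. It does not say what the approximate solutions do at a fixed time, or in the long run. We answer this question, on the exponential scale, for linear equations.

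Let $B=(B^{(1)},\ldots,B^{(d)})$, $d\ge2$, have Hurst index $H<1/2$, and let $B^n$ be its linear interpolation at the times $k/n$. The parameter $n$ need not be an integer. Given real or complex $m\times m$ matrices $A_1,\ldots,A_d$, set $A(x)=\sum_i x^{(i)}A_i$ and consider
\begin{equation}\label{eq}
dX^n_t=A(dB^n_t)\,X^n_t,\qquad X^n_0=\Id .
\end{equation}
By Kingman's theorem, the top Lyapunov exponent $\Lambda_n=\lim_{t\to\infty}t^{-1}\log\|X_t^n\|$ exists almost surely and in mean, and it is deterministic. With $\rho(r)=\frac12\big((r+1)^{2H}+(r-1)^{2H}-2r^{2H}\big)$, put
\[
a_n=\frac{\log n}{8}\quad\text{if }H=\frac14,\qquad
a_n=n^{1-4H}\sum_{r\ge1}|\rho(r)|\Big(r^{2H}-\frac{1-\rho(r)}2\Big)\quad\text{if }H<\frac14 .
\]
The variance of the L\'evy area of $B^n$ over $[0,1]$ is equivalent to $a_n$.

\begin{defi}
Let $r_n\to\infty$ and $g\geq 0$. We say that $X^n$ grows at speed $r_n$ with constant $g$ if $\Lambda_n/r_n\to g$ and if, for every fixed $t>0$,
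$r_n^{-1}\log\|X^n_t\|\to gt$ in $L^1$.
\end{defi}

\begin{thm}\label{main}
\begin{enumerate}
\item If $1/4<H<1/2$, then $\Lambda_n$ converges to the top Lyapunov exponent of the rough differential equation $dX=A(dB)X$.
\item If $H\le1/4$, then $X^n$ grows at speed $a_n$ with constant $\gamma$, where $\gamma$ is the top Lyapunov exponent of
\begin{equation}\label{strato}
dU_t=\sum_{i<j}[A_i,A_j]\,U_t\circ dW^{ij}_t
\end{equation}
and the $W^{ij}$ are independent standard Brownian motions.
\item Let $H\le1/4$ and $d=2$, so that $\gamma=0$, and set $D=[A_1,A_2]$.
\begin{enumerate}
\item Assume that $D$ has distinct eigenvalues $\mu_1,\ldots,\mu_m$ and that $\Delta=\max\Re\mu_a-\min\Re\mu_a$ is positive. Assume also that, in an eigenbasis of $D$, no off-diagonal entry vanishes for both $A_1$ and $A_2$. Then $X^n$ grows at speed $a_n/\log a_n$ with constant $\Delta^2/(4H)$.
\item Assume that $A_1,A_2$ are real traceless $2\times2$ matrices and that $\det D>0$. Then $X^n$ grows at speed $a_n^{1-2H}$ with constant
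\[
\tfrac12\,\Gamma(1+2H)\,|\det A_1+\det A_2|\,(2\det D)^{1-2H}.
\]
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}{\rm
\begin{enumerate}
\item The first two points make no assumption on the matrices. Applied to exterior powers, they give the convergence of the whole Lyapunov spectrum.

\item For $d=2$, equation (\ref{strato}) has the solution $e^{W_tD}$, which does not grow exponentially. The rates in the third point come from the interaction of $B$ with the new Brownian motion $W$. For the process studied in \cite{N}, that is for $H=1/4$, they are of order $\log n/\log\log n$ and $\sqrt{\log n}$.

\item The theorem covers every real $2\times2$ system. Remove the traces. If the $A_i$ span $\mathfrak{sl}_2(\R)$, then $\gamma>0$ by Furstenberg's theorem. Otherwise a rotation of $B$ reduces the problem to $d=2$. Since $\tr(A_iD)=0$, point 3(a) applies if $\det D<0$, and point 3(b) applies if $\det D>0$. If $\det D=0$, the system is triangular over $\C$ and $\Lambda_n=0$.

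\item In any size, we get an exact equivalent of $\Lambda_n$ for almost every choice of real matrices. For $d\ge3$, the commutators generically generate $\mathfrak{sl}_m(\R)$, so that $\gamma>0$. For $d=2$ and $m\ge3$, the hypotheses of 3(a) hold outside a proper algebraic set. (For an example, take $A_1$ generic diagonal and $D$ a cyclic permutation matrix. Note also that a purely imaginary spectrum forces $\tr D^3=0$.) We do not treat the exceptional pairs when $m\geq 3$, nor nonlinear equations.

\item Put $\lambda=n^{-H}$. Then $\Lambda_n/n$ is the Lyapunov exponent of the product of the matrices $e^{\lambda A(B_{k+1}-B_k)}$. For real traceless $2\times2$ matrices, it is the inverse localization length, at zero energy, of a Dirac operator with a weak hyperuniform potential; see \cite{CLG} for the physics of such media. Scaling predicts the order $\lambda^{1/H}$. For $H<1/4$, the true orders in points 2, 3(a) and 3(b) are
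\[
\lambda^4\ \ (\text{if }\gamma>0),\qquad \lambda^4/\log(1/\lambda),\qquad\lambda^{6-8H}.
\]
Thus $1/4$ is also a transition point for a quantity which makes sense for every $H$.

\item The closest earlier result is \cite[Theorem 1.2]{Ha}. The convergence to $U$ in Proposition \ref{block} below is its counterpart for (\ref{eq}); the correction $V$ and the conditional form of the convergence are new, as far as we know. Convergence in law only bounds Lyapunov exponents from above. The continuity theorem of Avila, Eskin and Viana \cite{AEV} concerns independent matrices with compactly supported laws, and does not apply here.

\item For independent $2\times2$ matrices, an inverse logarithm as in 3(a) goes back to Derrida and Hilhorst \cite{DH}; see \cite{GG,CGGH,DSS} for rigorous results. The expansion used for 3(b) follows the method of Pastur and Figotin \cite{PF}.
\end{enumerate}}
\end{rem}

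Section 2 introduces a representation of $B$ under which disjoint time intervals are conditionally independent. Section 3 contains the estimates on short intervals, and a way of gluing long intervals together. Theorem \ref{main} is proved in Section 4.

\section{Preliminaries and notation}

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $C$ for constants independent of $n$. A \emph{grid time} is a multiple of $1/n$. We drop the index $n$ from $X^n$ and set $X_{s,t}=X_tX_s^{-1}$ and $\ell_t=\log\|X_t\|$. For an additive path $f$, we write $f_{s,t}=f_t-f_s$. If $I=[s,t]$, the index $I$ stands for $s,t$.

Subtracting multiples of $\Id$ from the $A_i$ leaves the commutators and the exponents unchanged. It modifies $\ell_t$ by a centered Gaussian variable of variance $O(t^{2H})$. \emph{We therefore assume that $\tr A_i=0$.} Then $\det X=1$, so that
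\begin{equation}\label{det}
\ell_t\ge0,\qquad \log\|X_{s,t}^{-1}\|\le(m-1)\log\|X_{s,t}\|.
\end{equation}

We use the representation of Takenaka \cite{Ta}, see also \cite{CM}. Call \emph{bond} a pair of real numbers $u<v$. Let $\mathcal W$ be an $\R^d$-valued white noise on the set of bonds, with intensity $c_H(v-u)^{2H-2}du\,dv$, where $c_H=H(1-2H)$. Put
\begin{equation}\label{wiener}
\int f\,dB=\iint_{u<v}\big(f(u)-f(v)\big)\mathcal W(du,dv).
\end{equation}
Each component has variance $c_H\iint_{u<v}|f(u)-f(v)|^2(v-u)^{2H-2}du\,dv$. For $f=\mathbf 1_{[s,t]}$ this equals $|t-s|^{2H}$, so (\ref{wiener}) does define a fractional Brownian motion.

A bond \emph{touches} an interval $I$ if at least one of its ends is in $I$. It is \emph{inner} to $I$ if both are. Let $\cF_I$ be generated by the noise on the bonds touching $I$, and $\cE_I$ by the noise on the bonds which are not inner to $I$. The increments of $B$ in $I$ are $\cF_I$-measurable, and those outside $I$ are $\cE_I$-measurable.

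\begin{lemma}\label{bonds}
Let $I_1,I_2,\ldots$ have disjoint interiors, and let $F_k\in L^2$ be $\cF_{I_k}$-measurable. Let $\cE$ be generated by the bonds which are inner to none of the $I_k$.
\begin{itemize}
\item[(i)] The $F_k$ are independent given $\cE$. Moreover, $E[F_k|\cE]=E[F_k|\cE_{I_k}]$, and this variable is $\cF_{I_k}$-measurable.
\item[(ii)] $\mathrm{Var}\sum_kF_k\le2\sum_k\mathrm{Var}\,F_k$.
\item[(iii)] $E\prod_k|F_k|\le\prod_k\|F_k\|_2$.
\item[(iv)] On $[0,T]$, the process $E[B|\cE_{[0,T]}]$ has independent increments and ends at $B_T$.
\end{itemize}
\end{lemma}
{\bf Proof of Lemma \ref{bonds}}. Points (i) and (iv) hold because disjoint sets of bonds carry independent noises. A bond touches at most two of the $I_k$. Hence, at almost every point, at most two of the chaos kernels of a given order $q\ge1$ of the $F_k$ are nonzero, which gives (ii). For the same reason, (iii) is Finner's inequality \cite{Fi} for functions of independent variables, each variable being used by at most two functions.\fin

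We need two classical facts on products of invertible matrices, when $\log\|\cdot\|$ is integrable for the matrices and their inverses.
\begin{itemize}
\item[(F1)] For a stationary ergodic product of block triangular matrices, the top exponent is the largest top exponent of the diagonal blocks (see \cite{FK}).
\item[(F2)] For an i.i.d.\ product $M_k\cdots M_1$ acting irreducibly, $k^{-1}E\log|M_k\cdots M_1y|$ converges to the top exponent, uniformly over unit vectors $y$ (see \cite[Chapter 4]{BQ}).
\end{itemize}
Finally, suppose that all products of consecutive terms among $M_1,\ldots,M_k$, the empty one included, have norm at most $K$ in some normed algebra. Expanding the product gives
\begin{equation}\label{pert}
\|M_k'\cdots M_1'-M_k\cdots M_1\|\le K\big(e^{K\sum_l\|M_l'-M_l\|}-1\big).
\end{equation}

\section{Some technical results}

Except in Lemma \ref{glue}, we assume in this section that $H\le1/4$. The L\'evy areas are
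\[
\theta^{ij}_{s,t}=\frac12\int_s^t\big(B^{n,(j)}_{s,u}dB^{n,(i)}_u-B^{n,(i)}_{s,u}dB^{n,(j)}_u\big).
\]
When a time $T=T_n$ is given, we use self-similarity to realize $B$ so that $b_u=T^{-H}B_{uT}$ and its white noise do not depend on $n$. The \emph{replica} of a variable is obtained by resampling the bonds inner to $[0,T]$. Stable convergence refers to the $\sigma$-field generated by the noise and its replica.

\begin{lemma}\label{area}
Let $T\le1$ be a grid time. Then $E(\theta^{ij}_{0,T})^2\le Ca_nT$. If $\liminf a_nT>0$, the processes $\big((a_nT)^{-1/2}\theta^{ij}_{0,uT}\big)_{u\le1}$, $i<j$, and their replicas converge stably, in the sense of finite-dimensional distributions. The limits are independent standard Brownian motions, independent of both noises.
\end{lemma}
{\bf Proof of Lemma \ref{area}}. Take first a unit mesh and $N$ steps. Let $f$ be equal to $\frac12(B^{(j)}_k+B^{(j)}_{k+1})$ on $[k,k+1)$ for $0\le k<N$, and to $0$ elsewhere. Then $\theta^{ij}_{0,N}=\int f\,dB^{(i)}-\frac12B_N^{(i)}B_N^{(j)}$. The bonds joining two steps at distance $r$ have mass $|\rho(r)|$, and those with exactly one end in $[0,N]$ have mass $N^{2H}$. Hence
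\[
E\Big(\int f\,dB^{(i)}\Big)^2=\sum_{r=1}^{N-1}(N-r)|\rho(r)|\Big(r^{2H}-\frac{1-\rho(r)}2\Big)+O(N^{4H}).
\]
Recall that $|\rho(r)|\sim c_Hr^{2H-2}$. By scaling, we get the announced bound. We also get $E(\theta^{ij}_{uT,vT})^2\sim a_nT(v-u)$ for fixed $u<v$ when $\liminf a_nT>0$.

In this regime, $T^{2H}=o(\sqrt{a_nT})$. Rounding times to the grid costs $O(T^{2H})$ in $L^2$, and $\theta_{uT,vT}=\theta_{0,vT}-\theta_{0,uT}+O(T^{2H})$. So each process has the right limiting covariance. Different pairs $(i,j)$ are uncorrelated by symmetry. By Lemma \ref{bonds}(iv), $E[\theta^{ij}_{0,uT}|\cE_{[0,T]}]$ is the area of an interpolated path with independent components and independent increments, of total variance at most $T^{2H}$. It is thus $O(T^{2H})$ in $L^2$, and the replicas are asymptotically uncorrelated.

It remains to show that the kernels of these second chaos variables have negligible operator norm. Let $h$ be in the Cameron--Martin unit ball. By Lemma \ref{bonds}(ii) and duality, $\sum_J|h_J|^2\le2\delta^{2H}$ for disjoint intervals $J$ of length at most $\delta$. By repeated bisection, the area of a polygonal line is a sum of areas of triangles. For the interpolation of $h$, the $j$th generation of triangles contributes at most $C(2^{-j}T)^{2H}$. So the operator norm is $O(T^{2H})$, and the contractions of the normalized kernels tend to zero. The theorems of Nualart--Peccati \cite{NP} and Peccati--Tudor \cite{PT} give joint Gaussian convergence with any finite family of first chaos variables.\fin

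We call \emph{block} a time $T=2^J/n$, with $J$ an integer, such that $a_nT\to\sigma^2\in(0,\infty)$. Given $K_0$, we can choose $J$ so that $K_0\le a_nT<2K_0$. Hence blocks with $\sigma$ as large as we like exist along subsequences, which will be enough. We set
\[
\eta=T^H,\qquad L=\log(1/\eta)\sim H\log a_n .
\]
Fix a real algebra $\cA$ of matrices which contains $\Id$ and all the $[A_i,A_j]$. Let $M^\perp$ be the component of $M$ orthogonal to $\cA$ for the scalar product $\Re\,\tr(M^*M')$. The formula
\[
\tn M=\inf_{M_0\in\cA}\big(\|M_0\|+\eta^{-1}\|M-M_0\|\big)
\]
defines a submultiplicative norm, with $\tn\Id=1$ and $\|M\|\le\tn M$. It is equivalent to $\|M\|+\eta^{-1}\|M^\perp\|$, uniformly in $\eta\le1$.

Let $X_I=\sum_kZ^k_I$ be the expansion in iterated integrals, and define $\Omega_I^k$ by the formal identity $\sum z^k\Omega^k_I=\log\sum z^kZ^k_I$. Thus $\Omega_I^1=A(B^n_I)$ and $\Omega^2_I=\sum_{i<j}\theta^{ij}_I[A_i,A_j]\in\cA$.

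\begin{lemma}\label{moments}
Let $T$ be a block, and $I$ a dyadic subinterval of $[0,T]$ of length $hT$. Set $x_h=\min(\eta h^H,h^{1/4})$. Then $\Omega_I^1,\ldots,\Omega_I^4$ are centered and, in every $L^p$,
\begin{gather*}
Z_I^1=O(x_h),\qquad Z_I^2=\Omega_I^2+O(x_h^2),\qquad Z_I^3=O(x_hh^{1/2}),\\
Z_I^4=\Omega_I^4+\tfrac12(\Omega_I^2)^2+O(x_h^2h^{1/2}),\\
\Omega_I^2=O(h^{1/2}),\qquad\Omega_I^4=O(h),\qquad(\Omega_I^4)^\perp=O(x_h^2h^{1/2}).
\end{gather*}
If $d=2$, the last bound holds for $\Omega^4_I$ itself.
\end{lemma}
{\bf Proof of Lemma \ref{moments}}. The matrix $\Omega^k_I$ is the image of a random element of degree $k$ of the free Lie algebra on $e_1,\ldots,e_d$. The mean of this element is invariant under sign changes and permutations of the $e_i$. For $k\le3$, the sign changes force it to vanish. For $k=4$, they only leave multiples of the brackets $[e_i,[e_j,[e_i,e_j]]]$. By Jacobi's identity, such a bracket changes sign when $i$ and $j$ are exchanged. So this mean vanishes too.

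By hypercontractivity, it suffices to prove the bounds in $L^2$. If $hT\ge1/n$, then $(\eta h^H)^4\le hTn^{1-4H}\le Ch$, so $\Omega^1_I=O(x_h)$. Lemma \ref{area} gives $\Omega^2_I=O(h^{1/2})$. If $hT\le1/n$, the bound on $\Omega^1_I$ follows by linearity, and $\Omega^k_I=0$ for $k\ge2$.

For a dyadic interval $J$ with halves $J',J''$, put $\beta_J^k=\Omega^k_J-\Omega^k_{J'}-\Omega^k_{J''}$. This variable is centered and $\cF_J$-measurable, and it vanishes if $|J|\le1/n$. For $k\ge2$, we have $\Omega^k_I=\sum_{J\subset I}\beta^k_J$. By Lemma \ref{bonds}(ii),
\[
\|\Omega^k_I\|_2\le C\sum_{g=h,h/2,\ldots}(h/g)^{1/2}\max_{|J|=gT}\|\beta_J^k\|_2,
\]
and the same holds after projection. Note that $x_g^2\le g^{1/2}$ and $x_g\le(g/h)^Hx_h$. The Campbell--Hausdorff formula gives $\beta^3_J=O(x_gg^{1/2})$, whence $\Omega^3_I=O(x_hh^{1/2})$. It then gives
\[
\beta^4_J=\tfrac12[\Omega^2_{J''},\Omega^2_{J'}]+O(x_g^2g^{1/2}).
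\]
The bracket is $O(g)$, belongs to $\cA$, and vanishes if $d=2$. The bounds on $\Omega^4_I$ follow, and those on $Z^k_I$ are obtained by exponentiating.\fin

The next lemma is a non-commutative sewing argument, in the spirit of \cite{FPM}, for the norm $\tn\cdot$. Set $S_I=\Id+Z^1_I+\cdots+Z^4_I$.

\begin{lemma}\label{sew}
Let $T$ be a block. There is a random variable $R\ge1$, with all moments bounded uniformly in $n$, such that for every dyadic $I\subset[0,T]$ of length $hT$ with $h\le1/R$,
\[
\tn{X_I-S_I}\le Rh^{1+H/2},\qquad\sup_{[s,t]\subset I}\tn{X_{s,t}-\Id}\le\tfrac12(Rh)^{H/2}.
\]
In particular, $\tn{X_{s,t}}\le e^R$ for all $0\le s\le t\le T$.
\end{lemma}
{\bf Proof of Lemma \ref{sew}}. By Lemma \ref{moments} and a union bound, there is $R_0\ge1$ with bounded moments such that, for all dyadic $I$ and $1\le k\le4$,
\[
\|Z^k_I\|\le R_0h^{(k-H)/4},\qquad\|(Z^k_I)^\perp\|\le R_0\,\eta\,h^{(k-1+3H)/4}.
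\]
By Chen's relation, $S_{I''}S_{I'}-S_I$ is a sum of products $Z^k_{I''}Z^l_{I'}$ with $k+l\ge5$. Moreover, $\|(MM')^\perp\|\le C(\|M^\perp\|\|M'\|+\|M\|\|M'^\perp\|)$. Hence
\[
\tn{S_I-\Id}\le CR_0h^{H/2},\qquad\tn{S_{I''}S_{I'}-S_I}\le CR_0^2h^{1+H/2}.
\]
Let $e_j$ be the maximum of $\tn{X_I-S_I}$ over the intervals with $h=2^{-j}$. Then
\[
e_j\le e_{j+1}\big(2+CR_02^{-jH/2}+e_{j+1}\big)+CR_0^22^{-j(1+H/2)}.
\]
For fixed $n$ the path is Lipschitz, so $e_j=O(4^{-j})$ as $j\to\infty$. Choose $C'$ large, then $C''$ large, and put $R=(C''R_0)^{2/H}$. Downward induction gives $e_j\le C'R_0^22^{-j(1+H/2)}$ as long as $2^j\ge R$. This proves the first bound.

It also shows that $\tn{X_I-\Id}\le c(Rh)^{H/2}$, with $c$ small if $C''$ is large. Any $[s,t]\subset I$ is a union of at most two dyadic intervals of each generation, whence the second bound. Finally, $[0,T]$ is covered by at most $2R$ intervals with $h\le1/R$, and $(3/2)^2<e$.\fin

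The last two lemmas only use that $a_nT$ is bounded. By subadditivity, we deduce that
\begin{equation}\label{crude}
\|\ell_t\|_p\le C_p(1+a_nt)\qquad\text{for all }t\geq 0.
\end{equation}

Let now $W$ be independent of the noise. Put $\Xi=\sigma\sum_{i<j}[A_i,A_j]W^{ij}$, let $U_{s,t}\in\cA$ be the flow of $dU=\circ\, d\Xi\,U$, and set
\[
V_{s,t}=\int_s^tU_{u,t}\,A(db_u)\,U_{s,u}.
\]
Given $W$, this is an integral of the form (\ref{wiener}). It is well defined because the integrand is H\"older of every order less than $1/2$.

\begin{prop}\label{block}
Let $T$ be a block and $\cE=\cE_{[0,T]}$. For every bounded continuous $f$,
\[
E\big[f(X_T,\eta^{-1}X_T^\perp)\,\big|\,\cE\big]\longrightarrow E\big[f(U_{0,1},V_{0,1}^\perp)\,\big|\,\cE\big]\quad\text{in }L^1.
\]
\end{prop}
{\bf Proof of Proposition \ref{block}}. Rescale time by $T$. All limits as $n\to\infty$ below are stable, and joint with the replicas. Fix a dyadic $I=[s,t]\subset[0,1]$. For large $n$ we have $\eta^{-1}Z^1_I=A(b_I)$, and $Z^2_I\to\Xi_I$ by Lemmas \ref{area} and \ref{moments}. Cut $I$ into dyadic intervals $J=[J^-,J^+]$ of fixed length $g$. Chen's relation and Lemma \ref{moments} give
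\begin{align*}
Z^3_I&=\sum_J\big(Z^2_JZ^1_{s,J^-}+Z^1_JZ^2_{s,J^-}\big)+\sum_JZ^3_J,\\
Z^4_I&=\sum_J\big(Z^2_JZ^2_{s,J^-}+\tfrac12(Z^2_J)^2\big)+\sum_J\Omega^4_J+O_g(\eta^2).
\end{align*}
The variables $Z^3_J$ and $\Omega^4_J$ are centered. By Lemma \ref{bonds}(ii), their sums are $O(\eta g^H)$ and $O(g^{1/2})$ in $L^2$. Let $n\to\infty$, then $g\to0$. After a summation by parts, we obtain
\[
\eta^{-1}Z^3_I\to\int_s^t\big(\Xi_{u,t}A(db_u)+A(db_u)\Xi_{s,u}\big),\qquad Z^4_I\to\int_s^t\circ\,d\Xi_u\,\Xi_{s,u}.
\]
Let $(U'_I,V'_I)$ be the limit of $\big(\Id+Z_I^2+Z_I^4,\ \eta^{-1}(Z^1_I+Z^3_I)\big)$.

Multiply pairs by the rule $(u,v)(u',v')=(uu',uv'+vu')$. Let $P_j$ be the ordered product of the $S_I$ over the $j$th generation, and $(U^{(j)},V^{(j)})$ that of the $(U'_I,V'_I)$. Since $(Z_I^2+Z_I^4)^\perp=O(\eta^2)$, the pair $(P_j,\eta^{-1}P_j^\perp)$ converges to $(U^{(j)},V^{(j)\perp})$. By Lemma \ref{sew} and (\ref{pert}), $\tn{X_T-P_j}\to0$ in probability as $j\to\infty$, uniformly in $n$.

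The pairs $(U_{s,t},V_{s,t})$ are multiplicative. In every $L^p$ we have $V_{s,t}=O(|t-s|^H)$, so by chaining they are almost surely bounded over dyadic $s,t$. The stochastic Taylor formula gives $U_I-U'_I=O(|I|^{3/2})$. The integrand of $V_I-V_I'$ is $O(|I|)$ in $L^2$, and its increments are $O(|I|^{1/2}|u-v|^{1/2})$. By (\ref{wiener}), $V_I-V'_I=O(|I|^{1+H})$. Hence (\ref{pert}) gives $(U^{(j)},V^{(j)})\to(U_{0,1},V_{0,1})$ in probability.

We have proved that $(X_T,\eta^{-1}X_T^\perp)$ and its replica converge jointly and stably, with independent copies of $W$. Stable convergence implies that the conditional expectations in the statement converge weakly in $L^2$. The convergence with the replica implies that their $L^2$ norms converge. So they converge strongly.\fin

Along subsequences, the conditional laws thus converge weakly, almost surely. We shall use this for continuous families of functions indexed by a compact set, and for unbounded functions controlled by the moments of $R$.

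The next lemma is the source of our lower bounds. It shows that the noise in a short gap prevents cancellations between two long intervals.

\begin{lemma}\label{glue}
Let $H<1/2$, and assume that the $A_i$ act irreducibly on $\C^m$. There exist a power of two $q$, and $\delta,\tau>0$, with the following property. For every $\e>0$ there is $s_0\in(0,1)$ such that, if
\[
s\le s_0,\qquad ns\in q\mathbb N,\qquad P\Big(\sup_{u\le s}\|X_u-\Id\|>\delta\Big)\le\e,
\]
then for every grid time $t$ and every $k\ge1$,
\[
E\ell_{k(t+s)}\ge k\Big(E\ell_t-\tau\log\frac1s-m\sqrt{2\e}\,\big(\|\ell_t\|_2+\|\ell_s\|_2\big)\Big).
\]
\end{lemma}
{\bf Proof of Lemma \ref{glue}}. We may assume $m\ge2$. For $y_1,\ldots,y_q\in\C^d$ with $\sum y_j=0$, put $\Pi(y)=e^{A(y_q)}\cdots e^{A(y_1)}$. As $q$ and $y$ vary, these matrices form a group, normalized by every $e^{A(x)}$. Their linear span is therefore an algebra which is stable under $[A_i,\cdot]$. Differentiating group commutators shows that it contains the $[A_i,A_j]$. So it contains $[\mathfrak g,\mathfrak g]$, where $\mathfrak g$ is the complex Lie algebra generated by the $A_i$.

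An irreducible subalgebra of $\mathfrak{sl}_m(\C)$ is semisimple \cite[Section 19.1]{Hu}, so $[\mathfrak g,\mathfrak g]=\mathfrak g$. By Burnside's theorem, the span is the full matrix algebra. Consequently, for some power of two $q$ and some $p$, the Taylor coefficients of $\Pi$ at $0$ of order at most $p$ span all matrices.

The bonds inner to $[0,s]$ have intensity at least $c_Hs^{2H-2}$. Split off an independent white noise with this constant intensity. By (\ref{wiener}), its contribution to $B$ on $[0,s]$ is $\sqrt{c_H}\,s^H\beta_{\cdot/s}$, where $\beta$ is a standard Brownian bridge. Let $h^y$ be the polygonal loop with increments $y_j$ over the $q$ equal parts of $[0,s]$. Interpolating $\beta$, we can write
\[
B=B^0+h^{y^*},\qquad y^*=\sqrt{c_H/q}\;s^Hz,
\]
where $z$ is standard Gaussian on the real space $\{\sum z_j=0\}$, and is independent of $B^0$.

Let $X^y$ be the solution driven by the interpolation of $B^0+h^y$. Then $(X^0)^{-1}X^y$ solves the linear equation with coefficient $(X^0)^{-1}A(\dot h^y)X^0$. So $X^y_s$ is holomorphic in $y$. On the event $\mathcal G=\{\sup_{u\le s}\|X^0_u-\Id\|\le2\delta\}$, it is within $C\delta$ of $\Pi(y)$ for $|y|\le1$. The same variation of constants, around $X$, shows that $P(\mathcal G^c)\le3\e/2$ if $s_0$ is small.

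Fix $\delta$ small. Let $Y$ be a matrix of norm one which is a function of $B^0$. On $\mathcal G$, by Cauchy's estimates, the Taylor polynomial of degree $p$ of $y\mapsto\tr(YX_s^y)$ has a coefficient of modulus at least $c>0$. The remainder is at most $C|y|^{p+1}$ for $|y|\le1/2$. A nonzero polynomial in $z$ is almost surely nonzero. By compactness, the Taylor polynomial at $y^*$ thus exceeds $s^{H(p+1/2)}$ in modulus, with a conditional probability which tends to one uniformly as $s\to0$. With $\tau=H(p+1)$ and $s_0$ small, we get
\begin{equation}\label{anti}
P\big(|\tr(YX_s)|<s^\tau\big)\le2\e .
\end{equation}

Now write $X_{k(t+s)}=MGQ$, where $Q=X_{(k-1)(t+s)}$, the factor $G$ covers the next interval of length $s$, and $M$ covers the last interval of length $t$. The matrices $M$ and $Q$ do not depend on the bonds inner to the gap. Using their top singular vectors, we find $Y$ of norm one, depending only on $M$ and $Q$, such that $\|MGQ\|\ge\|M\|\,\|Q\|\,|\tr(YG)|$. Apply (\ref{anti}), shifted in time, and use (\ref{det}) on the exceptional event $\mathcal N$. This gives
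\[
\log\|MGQ\|-\log\|Q\|\ge\log\|M\|-\tau\log\frac1s-m\mathbf 1_{\mathcal N}\big(\log\|M\|+\log\|G\|\big).
\]
Take expectations and iterate.\fin

Let $T$ be a block, and take $s=2^{-j}T$ with $L\le2^j<2L$. By Lemma \ref{sew}, Lemma \ref{glue} applies with $\e\to0$. So, in the irreducible case, there is a constant $C_0$, depending only on $H$ and the $A_i$, such that for grid times $t=t_n$ and large $n$,
\begin{equation}\label{glued}
\|\ell_t\|_2=O(L)\quad\Longrightarrow\quad E\ell_{k(t+s)}\ge k(E\ell_t-C_0L)\ \text{ for all }k\geq 1.
\end{equation}

Our last lemma reduces the growth statements to bounds on moments.

\begin{lemma}\label{reduce}
Let $r_n\to\infty$ with $r_n\le a_n$, and let $g\ge0$, $\e>0$. Suppose that there are grid times $T'\to0$ and $T''$, with $1+a_nT''=o(r_n)$, such that for large $n$
\begin{gather}
E\ell_{T'}\le(g+\e)r_nT',\qquad\sup_{u\le T'}E\ell_u^2\le\e^2r_n^2T',\label{up}\\
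E\ell_{kT''}\ge(g-\e)r_nkT''\quad\text{for all }k\ge1.\label{low}
\end{gather}
Then $\limsup|\Lambda_n/r_n-g|\le\e$, and $\limsup E|\ell_t/r_n-gt|\le3\e(t+\sqrt t)$ for every $t>0$.
\end{lemma}
{\bf Proof of Lemma \ref{reduce}}. The first claim follows from subadditivity. Cut $[0,t]$ into intervals $I$ of length $T'$, the last one being shorter. Then $\ell_t\le\sum_I\log\|X_I\|$. This sum has mean at most $(g+\e)r_nt+o(r_n)$. By Lemma \ref{bonds}(ii), its variance is at most $2\e^2r_n^2(t+T')$. So $\limsup E(\ell_t/r_n-gt)^+\le\e(t+\sqrt{2t})$. On the other hand, (\ref{low}), (\ref{det}) and (\ref{crude}) give $\liminf E\ell_t/r_n\ge(g-\e)t$. Conclude with $|x|=2x^+-x$.\fin

\section{Proof of Theorem \ref{main}}

For points 2 and 3, we check (\ref{up}) and (\ref{low}) with $\e$ arbitrarily small. For a given $\e$, it suffices to do so along a further subsequence of any subsequence, so we may use blocks. For a block $T$, we put $G_l=X_{(l-1)T,lT}$. We denote by $\cE$ the $\sigma$-field of Lemma \ref{bonds} for the corresponding intervals.

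\bigskip\noindent
{\bf Proof of the third point} (case (a)). Change the basis so that $D$ is diagonal, and let $\cA$ be the algebra of complex diagonal matrices. The $A_i$ act irreducibly, since an invariant subspace is spanned by eigenvectors of $D$. Put $\nu_a=\Re\mu_a$ and $\nu_-=\min\nu_a$. Take a block with $1\le\sigma^2\le2$, a large number $K$, and
\[
k=\lfloor KL^2/\sigma^2\rfloor,\qquad T'=kT .
\]
Let $\theta_l=\theta^{12}_{(l-1)T,lT}$ and $\Theta_l=\theta_1+\cdots+\theta_l$.

\medskip\noindent
{\it Step 1: the matrices $G_l$.} Outside an event of probability $O(L^{-p})$ for every $p$, we have, for all $l\le k$ and $a\ne b$,
\begin{equation}\label{good}
|\theta_l|\le\sqrt L,\qquad|(G_l)_{ab}|\le\eta e^{C\sqrt L},\qquad|(G_l)_{aa}e^{-\mu_a\theta_l}-1|\le\eta^{H/8}.
\end{equation}
Since $k=O(L^2)$, it is enough to consider $l=1$. We may assume that $|\theta_1|\le\sqrt L$ and $R\le\sqrt L$. Lemma \ref{sew} then gives the second bound.

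For the third one, use the dyadic intervals $I$ of generation $j$, where $\eta^{-1/2}\le2^j<2\eta^{-1/2}$. By Lemma \ref{moments} with $d=2$, in every $L^p$,
\[
S_I=\Id+\theta^{12}_ID+\tfrac12(\theta^{12}_ID)^2+O(\eta),\qquad\theta^{12}_I=O(2^{-j/2}).
\]
Also, $\theta_1-\sum_I\theta^{12}_I$ is the area of a polygonal line with $2^j$ sides, so it is $O(4^j\eta^2)=O(\eta)$. By Lemma \ref{sew} and Markov's inequality, $\sum_I\|X_I-e^{\theta^{12}_ID}\|\le L\eta^{H/4}$ outside an event of the allowed size. Then (\ref{pert}) gives $\|G_1-e^{\theta_1D}\|\le\eta^{H/4}e^{C\sqrt L}$, and (\ref{good}) follows.

\medskip\noindent
{\it Step 2: a Brownian functional.} For a continuous path $f$ and $h>0$, let
\[
\Phi_h(f)=\sup\sum_i(f_{s_i,t_i}-h),
\]
where the supremum is over finite families of disjoint intervals. This is the upward truncated variation studied in \cite{LM}. It is continuous for the uniform norm. On a fixed interval, it is bounded by a constant times the cube of the $\frac13$-H\"older norm. For a Brownian motion $W$ on $[0,K]$,
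\begin{equation}\label{phi}
\frac K{2h}-\frac h2\le E\Phi_h(W)\le\frac K{2h}.
\end{equation}
Indeed, let $Y=W+\psi^--\psi^+$ be $W$ reflected in $[0,h]$, with $Y_0=0$. Then $W_{s,t}-h\le\psi^+_{s,t}$. Equality holds when $s$ is the last zero before a passage to $h$, and $t$ is the last visit to $h$ before the next zero or time $K$. These intervals carry all of $\psi^+$, so $\Phi_h(W)=\psi^+_K$. It\^o's formula gives $EY_K^2=K-2hE\psi_K^+$, hence (\ref{phi}).

We have $\Theta_l-\theta^{12}_{0,lT}=O(k^2\eta^2)$ in $L^2$. By Lemma \ref{bonds}(ii) and hypercontractivity, $\|\Theta_l-\Theta_{l'}\|_p\le C|l-l'|^{1/2}$. Apply Lemma \ref{area} at time $T'$. We find that the linear interpolation of $\Theta/L$, with time rescaled to $[0,K]$, converges in law to $W$ for the uniform norm. Its $\frac13$-H\"older norm has bounded moments.

\medskip\noindent
{\it Step 3: upper bound.} Assume (\ref{good}). Expand the entries of $X_{T'}=G_k\cdots G_1$ as sums over paths of indices $(i_0,\ldots,i_k)$. There are at most $m(mk)^r$ paths with $r$ jumps. Each of them has a weight of modulus at most
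\begin{equation}\label{weight}
2\exp\Big(\sum_l\nu_{i_l}\theta_l\Big)\big(\eta e^{C\sqrt L}\big)^r .
\end{equation}
For every $x$, the set $\{l:\nu_{i_l}>x\}$ has at most $r/2+1$ components. Therefore
\[
\sum_l\nu_{i_l}\theta_l=\nu_-\Theta_k+\int_{\nu_-}^{\nu_-+\Delta}\sum_l\mathbf 1_{\{\nu_{i_l}>x\}}\theta_l\,dx\le\nu_-\Theta_k+\Delta\Phi_h(\Theta)+\Delta h\Big(\frac r2+1\Big).
\]
Take $h=2(1-\e')L/\Delta$ with $0<\e'<1$. Since $mk\eta^{\e'}e^{C\sqrt L}\to0$, we can sum over $r$, and we get
\[
\ell_{T'}\le\nu_-\Theta_k+\Delta\Phi_h(\Theta)+3L .
\]
By (\ref{crude}), the complement of (\ref{good}) is negligible in $L^2$. Step 2 gives $\|\ell_{T'}\|_2=O(L)$ and, after letting $\e'\to0$,
\begin{equation}\label{hypup}
\limsup E\ell_{T'}/L\le\Delta^2K/4+3 .
\end{equation}

\medskip\noindent
{\it Step 4: no cancellation.} Let $|Y|_\eta$ be the maximum of the numbers $|Y_{aa}|$ and $\eta|Y_{ab}|$, $a\ne b$. We claim that
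\begin{equation}\label{nocancel}
\sup_{Y\neq0}P\big(|\tr(YG_1)|<|Y|_\eta/L\;\big|\;\cE_{[0,T]}\big)\longrightarrow0\quad\text{in probability}.
\end{equation}
By Proposition \ref{block} and compactness, it suffices to show that the conditional law of $U_{0,1}+V^\perp_{0,1}$ gives no mass to any hyperplane $\{\tr(Y\cdot)=0\}$. If $Y\neq0$ is diagonal, then $\sum_aY_{aa}e^{\sigma\mu_aW_1}\ne0$ almost surely. Otherwise, condition also on $W$. Then $\tr(YV^\perp_{0,1})$ is Gaussian. By (\ref{wiener}), it is constant only if, for $i=1,2$, the function
\[
u\mapsto\sum_{a\ne b}Y_{ba}(A_i)_{ab}\,e^{\sigma\mu_aW_1}e^{\sigma(\mu_b-\mu_a)W_u}
\]
is constant on $[0,1]$. The range of $W$ contains an interval. So this would force
\[
\sum_{\mu_b-\mu_a=\mu}Y_{ba}(A_i)_{ab}e^{\sigma\mu_aW_1}=0\qquad\text{for every }\mu\ne0 .
\]
The $\mu_a$ in such a sum are distinct, and by assumption some coefficient is nonzero. This event, which depends only on $W$, has probability zero. Hence (\ref{nocancel}) holds.

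\medskip\noindent
{\it Step 5: lower bound.} Fix $N$, and group the $k$ blocks into $N$ consecutive cells of almost equal length. Write $X_{T'}=P_NF_N\cdots P_1F_1$, where $F_j$ is the matrix of the first block of the $j$th cell. Fix indices $i_1,\ldots,i_N$ with $r$ jumps, and put $i_0=i_1$.

The entry $(X_{T'})_{i_Ni_1}$ is linear in each $F_j$. Its coefficients do not depend on the bonds inner to the corresponding block. Apply (\ref{nocancel}) $N$ times, replacing each $F_j$ in turn by the matrix unit of index $(i_j,i_{j-1})$. With probability tending to one, for all the finitely many choices of indices,
\[
\|X_{T'}\|\ge L^{-N}\eta^{r}\prod_{j}|(P_j)_{i_ji_j}| .
\]

Assume (\ref{good}), and assume that $\Theta$ oscillates by at most $L/(2\Delta)$ in each cell. The probability of this event tends to one as $n\to\infty$ and then $N\to\infty$. In the expansion of $(P_j)_{aa}$, a path with $r'\geq 1$ jumps has, relative to the constant path, a weight at most $C(\eta^{1/2}e^{C\sqrt L})^{r'}$, as in (\ref{weight}). So the constant path dominates. Hence $\log|(P_j)_{aa}|$ equals $\nu_a$ times the increment of $\Theta$ over the cell, up to $O(\sqrt L)$.

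Choose each $\nu_{i_j}$ equal to $\nu_-$ or $\nu_-+\Delta$, in the best way. We obtain
\[
\ell_{T'}\ge\nu_-\Theta_k+\Delta\Phi^N_{2L/\Delta}(\Theta)-o(L),
\]
where $\Phi^N$ is defined as $\Phi$, using only unions of cells. On the exceptional event, we use $\ell_{T'}\ge0$. Let $n\to\infty$ and then $N\to\infty$. By Step 2,
\begin{equation}\label{hyplow}
\liminf E\ell_{T'}/L\ge\Delta E\Phi_{2/\Delta}(W)\ge\Delta^2K/4-1 .
\end{equation}

Finally, with $r_n=a_n/\log a_n$, we have $r_nT'\sim HKL$. For $K$ large, the first bound in (\ref{up}) follows from (\ref{hypup}), with $g=\Delta^2/(4H)$. The second one follows from (\ref{crude}), because $L^4=o(a_n)$ and $r_n^2T'$ is of order $a_n$. The bound (\ref{low}), with $T''=T'+s$, follows from (\ref{hyplow}) and (\ref{glued}).

\bigskip\noindent
{\bf Proof of the third point} (case (b)). After a change of basis, we may identify $\R^2$ with $\C$ so that $Dz=i\omega z$, where $\omega^2=\det D$. Since $\tr A_j=\tr(A_jD)=0$, we have $A_jz=\alpha_j\bar z$, with $|\alpha_j|^2=-\det A_j$. Let $\cA$ be the algebra of complex multiplications. Put $r_n=a_n^{1-2H}$, and let $g$ be the constant in the statement. Take a block with $\sigma$ large. From now on in this proof, $C$ and $O(1)$ are independent of $\sigma$, provided $n$ is large enough in terms of $\sigma$.

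Write
\[
G_lz=p_l(z+w_l\bar z),\qquad e_l=\bar p_l/p_l,\qquad \xi_l=\log\|G_l\|.
\]
Then $|p_l|=\cosh\xi_l$ and $|w_l|=\tanh\xi_l$. For a real matrix of determinant one, $\log\|M\|=\mathrm{arsinh}\|M^\perp\|$. Applying this to the at most $2R$ intervals of Lemma \ref{sew}, we get
\begin{equation}\label{small}
\sup_{u\le T}\ell_u\le CR\eta .
\end{equation}
In particular, $\xi_l/\eta$ has bounded moments. By Proposition \ref{block}, conditionally on $\cE$, the pair $(e_1,w_1/\eta)$ converges to
\[
\mathsf e=e^{-2i\omega\sigma W_1},\qquad\mathsf w=\sum_{j=1}^2\alpha_j\int_0^1e^{-2i\omega\sigma W_u}db^{(j)}_u .
\]
By (\ref{wiener}),
\begin{align}
E|\mathsf w|^2&=\big(|\alpha_1|^2+|\alpha_2|^2\big)\Big(1+2c_H\int_0^1(1-r)\big(1-e^{-2\omega^2\sigma^2r}\big)r^{2H-2}dr\Big)\notag\\
&=2g\sigma^{2-4H}+O(1).\label{variance}
\end{align}
We used that $\int_0^\infty(1-e^{-\beta r})r^{2H-2}dr=\beta^{1-2H}\Gamma(2H)/(1-2H)$.

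The variables $E[\mathsf w|\cE]$ and $E[\mathsf e\bar{\mathsf w}|\cE]$ are integrals of bounded deterministic functions against $E[b|\cE]$. By Lemma \ref{bonds}(iv), they are $O(1)$ in $L^4$. Hence
\begin{equation}\label{means}
\|E[w_l|\cE]\|_4+\|E[e_l\bar w_l|\cE]\|_4\le C\eta .
\end{equation}
Moreover, $\rho_l=\max(|E[e_l|\cE]|,|E[e_l^2|\cE]|)$ converges in every $L^p$ to $e^{-2\omega^2\sigma^2}$. So $\|\rho_l\|_{32}\le1/2$ for large $\sigma$, and Lemma \ref{bonds}(iii) gives
\begin{equation}\label{mix}
\|\rho_l\cdots\rho_{l'+1}\|_{16}\le2^{-(l-l')} .
\end{equation}

Let $u_0$ be uniform on the unit circle, and independent of $B$. Put $u_l=G_lu_{l-1}$ and $\zeta_l=\bar u_l/u_l$. Then $u_l=p_lu_{l-1}(1+w_l\zeta_{l-1})$, so that
\begin{align*}
\zeta_l&=e_l\big(\zeta_{l-1}+\bar w_l-w_l\zeta_{l-1}^2\big)+O(\xi_l^2),\qquad\zeta_l^2=e_l^2\zeta_{l-1}^2+O(\xi_l),\\
\log\frac{|u_l|}{|u_{l-1}|}&=\tfrac12|w_l|^2+\Re\big(w_l\zeta_{l-1}-\tfrac12w_l^2\zeta_{l-1}^2\big)+O(\xi_l^3).
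\end{align*}
These are Taylor expansions when $\xi_l\le1$. They are trivial when $\xi_l>1$, since the last left-hand side is bounded by $\xi_l$ in modulus.

Put $\phi_l=E[\zeta_l|\cE]$ and $\chi_l=E[\zeta_l^2|\cE]$, so that $\phi_0=\chi_0=0$. Given $\cE$, the matrix $G_l$ is independent of $\zeta_{l-1}$. Hence
\begin{align*}
|\chi_l|&\le\rho_l|\chi_{l-1}|+CE[\xi_l|\cE],\\
|\phi_l|&\le\rho_l|\phi_{l-1}|+|E[e_l\bar w_l|\cE]|+E[\xi_l|\cE]\,|\chi_{l-1}|+CE[\xi_l^2|\cE].
\end{align*}
Iterate, using H\"older's inequality, (\ref{means}) and (\ref{mix}). We get $\|\chi_l\|_8\le C_\sigma\eta$ and then $\|\phi_l\|_2\le C\eta$, uniformly in $l$. Therefore $|E[w_l\zeta_{l-1}]|\le C\eta^2$ and $|E[w_l^2\zeta_{l-1}^2]|\le C_\sigma\eta^3$. By (\ref{variance}), uniformly in $k$,
\[
E\log|u_k|=k\eta^2\big(g\sigma^{2-4H}+O(1)\big),\qquad\text{where }\eta^2\sigma^{2-4H}\sim r_nT .
\]

The average of $\log|pu+q\bar u|$ over the unit circle is $\log|p|$ when $|q|<|p|$. So $E\log|u_k|\le E\ell_{kT}\le E\log|u_k|+\log2$. For $\sigma$ large, this proves (\ref{low}) with $T''=T$. It also proves the first bound in (\ref{up}), if $T'$ is a multiple of $T$ with $T'\sim2/(\e r_n)$.

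Finally, $E\ell_T^2\le Cr_nT$ by (\ref{variance}). By subadditivity and (\ref{small}),
\[
\sup_{u\le T'}\frac{E\ell_u^2}{r_n^2T'}\le\frac{CT'}{r_nT}+o(1)\le\frac{C}{\e\sigma^2a_n^{1-4H}}+o(1).
\]
This is less than $\e^2$ if $\sigma$ is large, and (\ref{up}) is proved.

\bigskip\noindent
{\bf Proof of the second point} (case $H\le1/4$, arbitrary matrices). Here $r_n=a_n$ and $g=\gamma$. Note that $U_{0,1}$ has the law of the solution of (\ref{strato}) at time $\sigma^2$. So, for $\sigma$ large, $E\log\|U_{0,1}\|\le(\gamma+\e/2)\sigma^2$. Proposition \ref{block} and (\ref{crude}) then give (\ref{up}) with $T'=T$.

To prove (\ref{low}), put the $A_i$ in block triangular form, in an orthonormal basis, with irreducible diagonal blocks. By (F1), one of these blocks has exponent $\gamma$ for (\ref{strato}). Its norm bounds that of $X$ from below, and removing its traces does not change the expected logarithm. \emph{We may thus assume that the $A_i$ act irreducibly on $\C^m$.} The commutators need not do so.

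Let $\cA$ be the real algebra generated by $\Id$ and the commutators. Take a composition series of the real $\cA$-module $\C^m$. By (F1), some irreducible factor $F$ has exponent $\gamma$. We give $F$ the quotient Euclidean norm, and write $\widehat M$ for the action on $F$ of $M-M^\perp\in\cA$.

Fix $K$ large, and then $0<\e'<1/(5K)$. By the Stroock--Varadhan support theorem, the support of $U_{0,1}$ contains all the matrices $e^{t[A_i,A_j]}$. So it acts irreducibly on $F$. By (F2), we can take $\sigma$ so large that
\[
E\log\|U_{0,1}\|\le(\gamma+\e')\sigma^2,\qquad\inf_{y\in F,\,|y|=1}E\log|\widehat U_{0,1}y|\ge(\gamma-\e')\sigma^2 .
\]
Let $k=\lfloor KL/\sigma^2\rfloor$. By Proposition \ref{block} and Lemma \ref{bonds}(ii),
\begin{equation}\label{norms}
\sum_{l\le k}\log\|G_l\|\le(\gamma+\e')KL+o_P(L).
\end{equation}
By Lemma \ref{sew}, with probability tending to one, $\|G_l^{\pm1}\|\le e^{m\sqrt L}$ and $\|G_l^\perp\|\le\eta^{3/4}$ for all $l\le k$. Call this event $\mathcal G$.

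Define $f(G,y)=\log\max\big(|\widehat Gy|,(2\|G^{-1}\|)^{-1}\big)$. This function is continuous, and $|f|\le C(1+\log\|G\|)$ when $\det G=1$ and $|y|=1$. It equals $\log|\widehat Gy|$ if $G\in\cA$, and also if $G=G_l$ on $\mathcal G$. Fix a unit vector $y_0\in F$. Let $y_l$ be $\widehat G_ly_{l-1}$ normalized, or $y_{l-1}$ if this vector is zero. By Lemma \ref{bonds}(i),
\[
E\big[f(G_l,y_{l-1})\,\big|\,\cE,G_1,\ldots,G_{l-1}\big]\ge\inf_{|y|=1}E[f(G_l,y)|\cE].
\]
The law of the right-hand side does not depend on $l$. By Proposition \ref{block}, it converges in $L^1$ to a constant, which is at least $(\gamma-\e')\sigma^2$. The martingale part of $\sum_{l\le k}f(G_l,y_{l-1})$ is $O(\sqrt k)$ in $L^2$. Hence
\begin{equation}\label{quot}
\log\|\widehat G_k\cdots\widehat G_1\|\ge(\gamma-\e')KL-o_P(L).
\end{equation}

On $\mathcal G$, the difference between $X_{kT}$ and the product of the $G_l-G_l^\perp$ has norm at most
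\[
\big((1+\eta^{3/4})^k-1\big)\prod_{l}\|G_l\|\le e^{-L/2}\prod_l\|G_l\| .
\]
Since $2\e'K<1/2$, (\ref{norms}) and (\ref{quot}) show that this error is negligible. So $\ell_{kT}\ge(\gamma-\e')KL-o_P(L)$. As $\ell_{kT}\ge0$, we get $\liminf E\ell_{kT}/L\ge(\gamma-\e')K$.

By (\ref{crude}), $\|\ell_{kT}\|_2=O(L)$. We can therefore apply (\ref{glued}), with $T''=kT+s$ and $a_nT''\sim KL$. It yields (\ref{low}) for any $\e>\e'+C_0/K$. The constant $C_0$ does not depend on $K$ or $\sigma$, so $\e$ can be arbitrarily small.

\bigskip\noindent
{\bf Proof of the first point} (case $1/4<H<1/2$). Let $X^\infty$ solve the rough equation. Put $\ell^\infty_t=\log\|X^\infty_t\|$, and let $\Lambda$ be its top exponent. On compact intervals, the lifts of $B^n$ converge in $p$-variation for $p>1/H$, in every $L^q$ (see \cite{CQ} and \cite[Chapter 15]{FV}). Solutions of linear equations are continuous functions of the lift. Their logarithmic norms are bounded by a polynomial in its $p$-variation \cite[Section 10.7]{FV}. So $X\to X^\infty$ locally uniformly in probability. Moreover, if the grid times $t_n$ tend to $K\geq 1$, then $E\ell_{t_n}\to E\ell^\infty_K$ and $\|\ell_{t_n}\|_2\le CK$. By subadditivity, $\limsup\Lambda_n\le\Lambda$.

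For the lower bound, (F1) allows us to assume that the $A_i$ act irreducibly. Fix $\e>0$. By continuity of $X^\infty$, there is $s>0$ such that the hypotheses of Lemma \ref{glue} hold for large $n$, with a sequence $s_n\to s$. Hence
\[
\liminf_{n\to\infty}\Lambda_n\ge\frac{E\ell^\infty_K-\tau\log(1/s)-CK\sqrt\e}{K+s}.
\]
Letting $K\to\infty$ and then $\e\to0$, we obtain $\liminf\Lambda_n\ge\Lambda$.\fin

\end{document}
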